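# Maximum Distance Between the Leader and the Laggard for Many Brownian Walkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Brownian walker on a line (the Leader) is chased by $n$ independent Brownian pursuers until one of them reaches it. Let $m$ be the largest distance attained between the Leader and the farthest pursuer (the Laggard). Majumdar and Bray found the tail $A\,m^{-p-1}$ of its density for $n=2$. We show that this form holds for every $n$. For pursuers starting at a common distance $y$, we determine $A$ at large $n$ up to a factor that stays bounded, for arbitrary diffusion constants bounded by a fixed multiple of the Leader's. If that multiple is less than 8, the answer is universal: $A\asymp p^{1/6}e^{\omega p^{1/3}/2}(4y/\sqrt e)^p$, where $-\omega$ is the first zero of the Airy function. At the ratio 8 there is a transition, beyond which a single pursuer controls the tail. We also correct the published large-$n$ amplitude for an immobile Leader.

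## I. Introduction

A diffusing particle chased along a line by $n$ diffusing pursuers survives to time $t$ with a probability decaying as $t^{-p/2}$ [1–3]. The exponent is elementary for $n\le2$. When all diffusion constants are equal, it was recently obtained for $n=3$ as the root of an explicit equation [4], and $p\sim\frac12\ln n$ for large $n$ [2,5].

Majumdar and Bray [6] asked how far the system spreads before the capture. For two pursuers they found the exponent and the amplitude of the tail of the maximal span by conformal mapping, a method confined to that case. Arbitrary $n$ has been treated for an immobile Leader [7], and for a related problem of vicious walkers [8]. We know of no result on the amplitude for a mobile Leader with $n>2$.

Let $X_0,\dots,X_n$ be independent Brownian motions with diffusion constants $D_0,\dots,D_n>0$. The separations $y_i(t)=X_i(t)-X_0(t)$ start from positive values $\mathbf y$. The process ends at the first time $\tau$ at which one of them vanishes, and
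$$m=\max_{t\le\tau}\,\max_i y_i(t).$$
For all $n\ge2$ and all $D_i$, the density of $m$ satisfies
$$P(m|\mathbf y)\simeq A(\mathbf y)\,m^{-\delta},\qquad \delta=p+1, \tag{1}$$
as $m\to\infty$. This follows from the standard theory of Brownian motion in cones [9], which says little about how $A$ depends on $n$. That dependence is our subject.

Write $\phi$ for the standard Gaussian density and $\bar\Phi(s)=\int_s^\infty\phi$. For $n\ge3$, define $h>0$ by
$$\nu(h)=1,\qquad \nu(u)=\sum_{i=1}^n\bar\Phi(u/\sigma_i),\qquad \sigma_i^2=D_i/D_0. \tag{2}$$
Thus $h$ locates the edge of the pack of pursuers in scaled units.

**Main result.** *Fix $K\ge1$. Suppose that $D_i\le KD_0$ for all $i$, that $h\ge h_0(K)$, and that all $y_i=y$. Then, with $\omega=2.338\ldots$,*
$$p=\frac{h^2}{4}+\omega\Big(\frac h2\Big)^{2/3}+O(1), \tag{3}$$
$$A\asymp I\,p^{1/6}\,e^{\omega p^{1/3}/2}\Big(\frac{4y}{\sqrt e}\Big)^{p},\qquad I=\int_h^\infty\Big(\frac{h+u}{2h}\Big)^p|d\nu(u)|. \tag{4}$$
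*If $K<8$, then $I\asymp1$.*

Here $\asymp$ means that the ratio of the two sides lies between two positive constants. These constants, the $O(1)$ term, and the constants $c,C$ below depend only on $K$. For $K<8$, therefore, the number of pursuers and all their diffusion constants enter the amplitude only through $p$, up to a bounded factor.

For identical pursuers with a fixed ratio $\rho=D_i/D_0$, Eq. (4) becomes
$$A\asymp p^{\alpha}\,e^{(1-\frac1{2\beta})\omega p^{1/3}}(\ell y)^p,\qquad \ell=2(1+\beta)\,e^{-1+\frac1{2\beta}}, \tag{5}$$
where
$$(\alpha,\beta)=\big(\tfrac16,\,1\big)\ \text{ for }\rho<8,\qquad (\alpha,\beta)=\Big(\tfrac23,\,\tfrac{\sqrt{1+\rho}-1}{2}\Big)\ \text{ for }\rho\ge8 .$$

For an immobile Leader and identical pursuers, $A=B_n\,y_1\cdots y_n$ [7]. We find
$$B_n\sim 2n^2\,(4/\pi)^{n/2}\,\Gamma(n/2+1), \tag{6}$$
in place of the much smaller $n(4\ln n/\pi)^{n/2}$ given in Ref. [7].

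## II. Derivation of the Power Law

Choose the unit of time so that $2D_0=1$. Then $y_i=W_0-\sigma_iW_i$, where $W=(W_0,\dots,W_n)$ is a standard Brownian motion. The separations have covariance $\Sigma_{ij}=1+\sigma_i^2\delta_{ij}$ per unit time.

In the variable $\mathbf w=\Sigma^{-1/2}\mathbf y$ the motion is isotropic, and the orthant $y_i>0$ becomes a convex cone. Its faces meet at angles $\pi-\theta_{ij}$, where
$$\cos\theta_{ij}=\frac{D_0}{\sqrt{(D_0+D_i)(D_0+D_j)}} .$$
Let $(\mu_j,\varphi_j)$ be the orthonormal Dirichlet eigenpairs of the spherical simplex cut out by this cone. Define $p_j>0$ by $p_j(p_j+n-2)=\mu_j$.

The probability that $m>1$ is a bounded harmonic function of $\mathbf w$ inside the unit cube $0<y_i<1$, and it vanishes on the faces $y_i=0$. Take a sphere $|\mathbf w|=w_0$ small enough to miss the other faces, and let $c_j$ be the coefficients of this function on it. Separation of variables and scaling give
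$$\mathrm{Prob}(m>L)=\sum_{j\ge1}c_j\Big(\frac{|\mathbf w|}{w_0L}\Big)^{p_j}\varphi_j\Big(\frac{\mathbf w}{|\mathbf w|}\Big). \tag{7}$$
The $c_j$ are bounded, $\sup|\varphi_j|$ grows at most polynomially in $\mu_j$, and $\mu_j$ obeys Weyl's law. Hence the series converges, and may be differentiated term by term, for $L>|\mathbf w|/w_0$. Since $\varphi_1>0$, we have $c_1>0$. This proves Eq. (1), with $p=p_1$. For $n=2$ we have $p=\pi/(\pi-\theta_{12})$, which is the exponent of Ref. [6].

We will also need a property of the survival probability $S(t,\mathbf y)$: *it is nondecreasing and concave in each $y_i$ separately.* Monotonicity is clear. To prove concavity, replace walker $j$ by a lattice walk that jumps by $\pm1$ at rate $D_j$ each. Then $\partial_tS=\mathcal AS$ for positive $\mathbf y$, where
$$\mathcal Af(\mathbf y)=\sum_{j=0}^nD_j\,[f(\mathbf y+e_j)+f(\mathbf y-e_j)-2f(\mathbf y)].$$
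Here $e_1,\dots,e_n$ are the unit vectors, $e_0=(1,\dots,1)$, and $S=0$ on the boundary.

Set $\zeta(\mathbf y)=S(\mathbf y+e_1)+S(\mathbf y-e_1)-2S(\mathbf y)$ in the interior and $\zeta=0$ on the boundary. For $y_1\ge2$ we have $\partial_t\zeta=\mathcal A\zeta$. At $\mathbf y=(1,\mathbf y')$, direct substitution gives
$$\partial_t\zeta-\mathcal A\zeta=D_0\,[S(1,\mathbf y'-\mathbf 1)-S(1,\mathbf y'+\mathbf 1)]\le0 .$$
Since $\zeta\le0$ at $t=0$, the maximum principle gives $\zeta\le0$ at all times. Concavity passes to the Brownian limit by Donsker's theorem.

## III. The Ornstein–Uhlenbeck Transformation

Write $z=(x,\xi)\in\mathbb R\times\mathbb R^n$, so that $y_i=x-\sigma_i\xi_i$. The process lives in the cone $\Omega$ where all $y_i>0$, and its span is
$$Z(z)=x+Y(\xi),\qquad Y(\xi)=\max_i(-\sigma_i\xi_i).$$
The process $U_s=e^{-s}W(e^{2s}-1)$ has generator $\Delta-z\cdot\nabla$, which is symmetric for the standard Gaussian measure $\gamma$. Inner products and norms refer to $\gamma$. Let $P_s$ be the semigroup of $U$ killed on leaving $\Omega$.

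Let $H$ be the multiple of $|\mathbf w|^p\varphi_1$ with $\|H\|=1$, extended by zero outside $\Omega$. It is positive, harmonic and homogeneous of degree $p$ in $\Omega$. It is therefore the ground state of $P_s$, with eigenvalue $e^{-ps}$. The spectrum is discrete, so for $F\in L^2(\gamma)$,
$$e^{ps}P_sF(z)\to H(z)\langle H,F\rangle , \tag{8}$$
with an error that is exponentially small in $s$ and proportional to $\|F\|$. Taking $F=1$ gives $S\simeq H\langle H,1\rangle t^{-p/2}$. Thus $H$ is also nondecreasing and concave in each $y_i$.

Define $c_*$ and $\kappa$ by $\mathrm{Prob}(m>L)\simeq c_*H(z)L^{-p}$ and $H(x,0)=\kappa x^p$. For equal initial distances,
$$A=p\,c_*\,\kappa\,y^p. \tag{9}$$

### A. Bounds on $c_*$

For $p>2$ we claim that
$$(p-1)\langle H,Z^{p-2}\rangle\le c_*\le4e\;\mathbb E\big[H(z)\,Z(z')_+^p\big], \tag{10}$$
where $z,z'$ are the values of the stationary, unkilled process $U$ at times $0$ and $1/p$. Both bounds use the fact that $(p-q)\,\mathbb E\,m^q\to p\,c_*H(z)$ as $q\uparrow p$.

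The span is a maximum of martingales. It is thus a submartingale, and its quadratic variation grows at rate at least 1. For $2<q<p$, Itô's formula gives
$$\mathbb E\,m^q\ge\frac{q(q-1)}2\,\mathbb E\int_0^\tau Z^{q-2}dt=q(q-1)\int_0^\infty e^{qs}P_s[Z^{q-2}](z)\,ds .$$
With Eq. (8), this yields the lower bound.

For the upper bound, cut time at $t_j=e^{2j/p}-1$. Let $F_q(z)=\mathbb E_z\sup_{t\le t_1}Z(W(t))_+^q$, with no killing. The Markov property and scaling give
$$\mathbb E\,m^q\le\sum_{j\ge0}e^{qj/p}P_{j/p}F_q(z),$$
and hence $c_*\le\langle H,F_p\rangle$. Now apply Doob's inequality, whose constant $(p/(p-1))^p$ is at most 4, and use $W(t_1)=e^{1/p}U_{1/p}$.

### B. Averaging over the pursuers

Let $\lambda(b)$ be the lowest Dirichlet eigenvalue of $-\partial_x^2+x\partial_x$ on $(b,\infty)$. With $\mathbb E_\xi$ the Gaussian average over $\xi$, define
$$G(x)=\mathbb E_\xi H,\qquad R(x)=(\mathbb E_\xi H^2)^{1/2},\qquad V(x)=\sum_i\lambda(-x/\sigma_i).$$
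Note that $G\le R$ and $\|R\|=1$. At fixed $x$, the domain of $\xi$ is a product of half-lines, so $\mathbb E_\xi|\nabla_\xi H|^2\ge VR^2$. This is the familiar Born–Oppenheimer bound.

In the sense of distributions,
$$G''-xG'+pG\ge0,\qquad R''-xR'+pR\ge VR. \tag{11}$$
The first inequality holds because the extended function $H$ is subharmonic and homogeneous. For the second, test the eigenvalue equation against $\chi(x)H/R$ with $\chi\ge0$, and use $R'^2\le\mathbb E_\xi(\partial_xH)^2$.

Concavity limits the influence of any one pursuer. For $x>0$ it gives $H\le(1+\sigma_i|\xi_i|/x)\,H|_{\xi_i=0}$. Monotonicity gives $\mathbb E_\xi[H|_{\xi_i=0}]\le2G$. Therefore
$$\mathbb E_\xi[H\,|\,\xi_i]\le2G(x)\,(1+\sigma_i|\xi_i|/x). \tag{12}$$

### C. The one-dimensional problem

The eigenvalue $\lambda$ is that of the classical square-root boundary problem [10]. Let $\mathcal D_q$ be the parabolic cylinder function, and put $f_q=e^{x^2/4}\mathcal D_q$. Then $f_q''-xf_q'+qf_q=0$, and $f_q\sim x^q$ as $x\to\infty$. The largest zero $a_q$ of $f_q$ satisfies $\lambda(a_q)=q$.

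Let $u_q$ be $\mathcal D_q$ normalized in $L^2((a_q,\infty),dx)$. It solves $u''=(x^2/4-q-\frac12)u$. Differentiating the eigenvalue with respect to the endpoint gives $\lambda'(a_q)=u_q'(a_q)^2=\frac12\int xu_q^2\,dx$. Since $\frac14\int x^2u_q^2\,dx\le q+\frac12$, we get
$$a_q/2\le\lambda'(a_q)=u_q'(a_q)^2\le\sqrt{q+\tfrac12}. \tag{13}$$
When $a_q>0$, the function $u_q$ is concave up to its turning point and decreasing afterwards. Hence, for $x>a_q$,
$$u_q(x)\le u_q'(a_q)(x-a_q),\qquad u_q'(x)/u_q(x)\le1/(x-a_q). \tag{14}$$

As $q\to\infty$ one has [11]
$$\mathcal D_q\big(2\sqrt{q+\tfrac12}+sq^{-1/6}\big)=\sqrt{2\pi}\,q^{1/6}(q/e)^{q/2}\,[\mathrm{Ai}(s)+o(1)],$$
locally uniformly in $s$ together with the derivative, and $a_q=2\sqrt{q+\frac12}-\omega q^{-1/6}+O(q^{-5/6})$. Consequently
$$a_q^2/4=q-\omega q^{1/3}+O(1),\qquad \mathcal D_q'(a_q)\asymp q^{1/3}(q/e)^{q/2}. \tag{15}$$

By Muckenhoupt's criterion [12], $1/\lambda(b)$ is within a factor 4 of $\sup_{x>b}\bar\Phi(x)\int_b^x du/\phi(u)$. This gives
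$$\lambda(-s)\asymp(1+s^2)\,\bar\Phi(s)\qquad(s\ge0). \tag{16}$$

Finally, we use a comparison principle.

**(C)** *If $F\ge0$ lies in $L^2(\gamma)$ and $F''-xF'+qF\ge0$, then $F/f_q$ is nonincreasing on $(a_q,\infty)$.*

Indeed, $\phi f_q^2(F/f_q)'$ is nondecreasing there. If it were ever positive, $F$ would grow at least like $f_q\int^x(\phi f_q^2)^{-1}$, which is not in $L^2(\gamma)$.

## IV. Large $n$ limit: the amplitude of the tail

From now on $h$ is large. Since $\bar\Phi(s)e^{s^2/2}$ decreases for $s\ge0$, so does $\nu(u)e^{u^2/2K}$. Thus
$$\nu(u)\le e^{-(u^2-h^2)/2K}\le e^{-h(u-h)/K}\qquad(u\ge h), \tag{17}$$
and $\nu(u)\ge e^{(h^2-u^2)/2K}$ for $0\le u\le h$. The same monotonicity, applied to each term of $V$ through Eq. (16), gives
$$V(x)\le Cx^2e^{-(x^2-h^2)/4K}\qquad(x\ge\sqrt{h^2+1}). \tag{18}$$
Also, $V$ is decreasing, and $V(x)\ge cx^2\nu(x)$ for $x\ge0$. Put $M=K+1$. We can therefore choose $h_-=h-C_0/h$, with $C_0$ depending only on $K$, so that
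$$V\ge2V_0,\qquad V_0(x)=(M^2+1)h^2\,\mathbf 1_{x<h_-}.$$

### A. The exponent

For an upper bound on $p$, let $b=h+1/h$ and $q=\lambda(b)$. Use the trial function $f\chi$, where
$$f=\frac{u_q}{\sqrt\phi}\,\mathbf 1_{x>b},\qquad \chi=\min\big\{1,\;h\,(x-\max_i\sigma_i\xi_i)_+\big\}.$$
Integration by parts gives $\|\nabla(f\chi)\|^2=q\|f\chi\|^2+\|f\nabla\chi\|^2$. By Eqs. (13), (14) and (17),
$$\|f\nabla\chi\|^2\le(1+K)h^2\int_b^\infty u_q^2\,\nu(x-1/h)\,dx\le Ch^3\int_0^\infty t^2e^{-ht/K}dt\le C .$$
Moreover $\|f\chi\|^2\ge\prod_i[1-\bar\Phi(h/\sigma_i)]\ge1/4$, because $1-v\ge4^{-v}$ for $0\le v\le\frac12$. Hence $p\le\lambda(h)+C$.

For a lower bound, suppose that $F>0$ lies in $L^2(\gamma)$ and satisfies $F''-xF'+qF\ge V_0F$ with $q\le h^2-\frac12$. Then $r=F\sqrt\phi$ obeys $r''\ge M^2h^2r$ for $x<h_-$, so $e^{Mhx}(r'-Mhr)$ is nondecreasing there. If this quantity were ever negative, $r$ would grow like $e^{-Mhx}$ as $x\to-\infty$. Therefore
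$$r'\ge Mh\,r\qquad(x\le h_-). \tag{19}$$

Let $q_0$ be the lowest eigenvalue of $-\partial_x^2+x\partial_x+V_0$ on the line, and let $q=\lambda(h_--1/h)$. If $q_0\le q$, its ground state satisfies Eq. (19). But (C) and Eq. (14) give $r'/r\le h$ at $h_-$, a contradiction. So $q_0\ge\lambda(h)-C$.

Write $\mathcal E=\|\nabla_\xi H\|^2$. Since $p=\|\partial_xH\|^2+\mathcal E$,
$$p-\mathcal E/2\ge\int(R'^2+V_0R^2)\,d\gamma\ge q_0 .$$
Combining the two bounds, and writing $a=a_p$, we obtain
$$p=\lambda(h)+O(1),\qquad a=h+O(1/h),\qquad \mathcal E\le C. \tag{20}$$
With Eq. (15), this proves Eq. (3).

### B. The profile near the edge of the pack

Now take $r=R\sqrt\phi$. It satisfies Eq. (19), and $\int r^2dx=1$. Choose $k=C_1h^{1/3}$ such that $p+\frac12-x^2/4\le k^2$ for $x\ge\min(a,h_-)$. On this range $r''\ge-k^2r$, and likewise $u_p''\ge-k^2u_p$ for $x\ge a$. Sturm comparison with a sine gives
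$$u_p(x)\ge c\,h^{1/2}(x-a)\qquad(a\le x\le a+2/k). \tag{21}$$

Let $s(x)=\sin(k(x-h_-)+\varepsilon)$, where $\tan\varepsilon=k/(Mh)$. By Eq. (19), the Wronskian $r's-rs'$ is nonnegative at $h_-$. It is nondecreasing while $s>0$, so $r/s$ is nondecreasing on $[h_-,h_-+2/k]$. On the second half of this interval $s\ge\frac12$ and $\int r^2dx\le1$. Hence $r\le Ck^{1/2}s$ on the first half.

In particular, $r\le Cu_p$ at $h_-+1/k$ by Eq. (21), and (C) extends this to all larger $x$. For $x<h_-$ we integrate Eq. (19). Using Eq. (14), the three ranges combine into
$$R(x)\sqrt{\phi(x)}\le Ch^{-1/2}\times\begin{cases}e^{Mt},&t\le0,\\ 1+t,&t\ge0,\end{cases}\qquad t=h(x-h). \tag{22}$$

### C. The constant $\kappa$

Homogeneity gives $G(x)/x^p\to\kappa$ as $x\to\infty$. By (C),
$$G\ge\kappa f_p\quad\text{on }(a,\infty). \tag{23}$$
Define $\eta$ by $\kappa f_p\sqrt\phi=\eta u_p$. Since $\|G\|\le1$, we have $\eta\le1$. We now show that $\eta\ge c$.

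First, $G$ is not small. Put $\mathcal E(x)=\mathbb E_\xi|\nabla_\xi H|^2/R^2$. Jensen's inequality and the Gaussian logarithmic Sobolev inequality [13] give
$$\frac GR\ge\exp\Big(-\frac12\,\mathbb E_\xi\Big[\frac{H^2}{R^2}\ln\frac{H^2}{R^2}\Big]\Big)\ge e^{-\mathcal E(x)} .$$
A second use of Jensen's inequality yields $\|G\|^2\ge e^{-2\mathcal E}\ge c$. Now let $b=h+h^{-1/2}$. By Eq. (22), the range $x<b$ contributes only $O(h^{-1/2})$ to this norm, so
$$\int_b^\infty G^2d\gamma\ge c. \tag{24}$$

Next, $G/f_p$ is nearly constant beyond $b$. Fix $x\ge b$ and put $v=V(x)$, which is small by Eq. (18). Start $U$ at $(x+1,\xi)$ with $\xi$ Gaussian, and let $T$ be the time at which its first coordinate reaches $x$. Apply optional stopping to the nonnegative martingale $e^{ps}H(U_s)$ of the killed process. Keep only the event $\mathcal B$ that every $\sigma_i\xi_i$ stays below $x$ until $T$. This gives
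$$G(x+1)\ge\mathbb E\big[e^{pT}H(x,\xi(T));\,\mathcal B\big].$$

The time $T$ is independent of the pursuers. Given $T$, reversibility shows that the probability of $\mathcal B$ conditional on $\xi(T)$ is decreasing in each $\xi_i(T)$. So is $H$. By Harris's inequality [14], decreasing functions of independent variables are positively correlated, so the right-hand side is at least $G(x)\,\mathbb E[e^{pT}\,\mathrm{Prob}(\mathcal B|T)]$.

Let $\psi_i$ be the normalized ground state on $\xi_i<x/\sigma_i$, with eigenvalue $\lambda_i=\lambda(-x/\sigma_i)$. The Gaussian Poincaré inequality gives $\langle\psi_i,1\rangle^2\ge1-\lambda_i$. Hence
$$\mathrm{Prob}(\mathcal B|T)\ge\prod_i\langle\psi_i,1\rangle^2e^{-\lambda_iT}\ge(1-v)e^{-vT}.$$

For $q<\lambda(x)$, set $\Lambda(q)=\ln\mathbb E\,e^{qT}=\ln[f_q(x+1)/f_q(x)]$. This function is convex, and it is nonnegative for $q\ge0$. Therefore
$$\Lambda(p)-\Lambda(p-v)\le v\,\Lambda(p+1)\le2vx,$$
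where the last step uses Eq. (14) and $a_{p+1}=h+O(1/h)$. We conclude that
$$\frac{G(x+1)}{f_p(x+1)}\ge(1-v)\,e^{-2vx}\,\frac{G(x)}{f_p(x)} .$$

Multiply these inequalities over $x=b,b+1,\dots$. By Eq. (18), $\sum_{j\ge0}(b+j)V(b+j)\to0$ as $h\to\infty$, so $\kappa\ge\frac12G(b)/f_p(b)$. By (C), $G\le2\kappa f_p$ on $[b,\infty)$, and Eq. (24) then gives $\eta\ge c$. With Eqs. (13) and (15),
$$\kappa=\eta\,(2\pi)^{1/4}\frac{u_p'(a)}{\mathcal D_p'(a)}\asymp p^{-1/12}(e/p)^{p/2}. \tag{25}$$

### D. The constant $c_*$

Let $J_q=\int_h^\infty(h+u)^q|d\nu(u)|$, so that $J_q\ge(2h)^q$ and $J_p=(2h)^pI$. For $0\le q\le h^2$ we have $(h+u)^q\le(2h)^qe^{h(u-h)/2}$. By Eq. (17), the range $u>2Kh$ then contributes at most $2(2h)^q$ to $J_q$. It follows that
$$J_{p+1}\le ChJ_p,\qquad J_p\le Ch^2J_{p-2},\qquad J_{2p}\le C\,[2h(K+1)]^{2p}. \tag{26}$$

*Lower bound.* Both $H$ and $(x+Y)_+^{p-2}$ decrease in each $\xi_i$. For $u\ge h$, we have $\mathrm{Prob}(Y>u)\ge1-e^{-\nu(u)}\ge(1-e^{-1})\nu(u)$. Harris's inequality therefore gives
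$$\mathbb E_\xi[HZ^{p-2}]\ge c\,G(x)\,J_{p-2}\qquad(x\ge h).$$
Integrate over the interval of length $1/h$ that starts at $\max(a,h)+1/h$. There $G\phi\ge ch^{-1/2}e^{-h^2/4}$, by Eqs. (21) and (23) and $\eta\ge c$. Equations (10) and (26) now give
$$c_*\ge c\,h^{-3/2}e^{-h^2/4}J_p .$$

*Upper bound.* In Eq. (10), write $z'=(x',\xi')$ and $Y^*=\max(h,Y(\xi'))$. Since $p\le h^2/2$,
$$Z(z')_+^p\le(h+Y^*)^p\,e^{h(x'-h)_+/4}.$$
Given $x$, the variable $x'$ is Gaussian with mean $e^{-1/p}x$ and variance at most $2/p$, and it is independent of the pursuers. The last factor thus averages to at most $Ce^{t_+/4}$, where $t=h(x-h)$.

For $x\ge h/2$, use
$$(h+Y^*)^p\le(2h)^p+\sum_i(h-\sigma_i\xi_i')^p\,\mathbf 1_{-\sigma_i\xi_i'>h}.$$
Apply Eq. (12) to each term, together with $\mathbb E[\,|\xi_i|\mid\xi_i']\le|\xi_i'|+1$. This gives
$$\mathbb E[H(h+Y^*)^p\,|\,x]\le C\,G(x)\,(J_p+J_{p+1}/h)\le C\,R(x)\,J_p .$$
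For $x<h/2$ we have $p\le|t|$. The Cauchy–Schwarz inequality and Eq. (26) then bound the same quantity by $CR(x)J_p(K+1)^{|t|}$.

Finally, $\sqrt{\phi(x)}\le e^{-h^2/4}e^{-t/2}$. With Eq. (22),
$$c_*\le C\,h^{-3/2}e^{-h^2/4}J_p\left[\int_0^\infty(1+t)e^{-t/4}dt+\int_0^\infty e^{-(M-\frac12-\ln(K+1))t}dt\right].$$
Both integrals converge, and so
$$c_*\asymp h^{-3/2}\,e^{-h^2/4}\,(2h)^p\,I. \tag{27}$$

By Eqs. (15) and (20), $h^2/4=p-\omega p^{1/3}+O(1)$. Hence
$$e^{-h^2/4}\asymp e^{-p+\omega p^{1/3}},\qquad(2h)^p\asymp4^p\,p^{p/2}\,e^{-\omega p^{1/3}/2}.$$
Inserting Eqs. (25) and (27) into Eq. (9) proves Eq. (4).

It remains to bound $I$ for $K<8$. We have
$$1\le I\le\int_h^\infty e^{p(u-h)/2h}|d\nu(u)| .$$
Since $p/2h^2\to1/8<1/K$, Eq. (17) shows that the right-hand side is bounded. This completes the proof of the main result.

### E. Special cases

*Identical pursuers.* Here $|\nu'(u)|\asymp he^{-(u^2-h^2)/2\rho}$ for $u\ge h$. Setting $u=bh$ gives
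$$I\asymp p\int_1^\infty\exp\Big\{p\Big[\ln\frac{1+b}2-\frac{2(b^2-1)}\rho\Big]+\frac{2\omega p^{1/3}(b^2-1)}{\rho}+O(b^2)\Big\}\,db .$$
The function in square brackets is strictly concave. For $\rho\ge8$ its stationary point $b=\beta$ lies in the range of integration, and $\rho=4\beta(1+\beta)$. The peak has width $p^{-1/2}$, across which the $p^{1/3}$ term varies by $o(1)$. Laplace's method yields
$$I\asymp p^{1/2}\Big(\frac{1+\beta}2\Big)^p\exp\Big[-\frac{\beta-1}{2\beta}\,(p-\omega p^{1/3})\Big].$$
Together with $I\asymp1$ for $\rho<8$, this proves Eq. (5).

*All diffusion constants equal.* Now $h^2=2\ln n-\ln\ln n+O(1)$, and
$$\delta=\tfrac12\ln n+\omega\big(\tfrac12\ln n\big)^{1/3}-\tfrac14\ln\ln n+O(1),$$
$$A/y^{p}\asymp n^{\ln2-1/4}\;4^{\,\omega(\frac12\ln n)^{1/3}}\,(\ln n)^{7/24-(\ln2)/2}.$$

*Immobile Leader.* The separations are now independent. Take them to have unit variance per unit time, and put $v=1/(2t)$. Consider one walker started at $y\to0$ in the interval $[0,1]$. By the method of images, it is still inside at time $t$ with probability $\simeq y\sqrt{4v/\pi}\,\vartheta(v)$, and it has left through 1 with probability $\simeq y\,g(v)$, where
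$$\vartheta(v)=\sum_{j\in\mathbb Z}(-1)^je^{-j^2v},\qquad g(v)=2\sqrt{4v/\pi}\sum_{j\ge0}e^{-(2j+1)^2v}.$$
As in Ref. [7], we sum over which walker leaves first. Dominated convergence gives
$$B_n=n^2\int_0^\infty\big[\sqrt{4v/\pi}\;\vartheta(v)\big]^{n-1}|g'(v)|\,dv .$$
For $n=2$ this equals $16\pi\sum_{j\ \mathrm{odd}}\cosh(\pi j)/\sinh^2(\pi j)\approx4.377$, summed over positive $j$, in agreement with Refs. [6,7].

For large $v$ we have $|g'|\sim2\sqrt{4v/\pi}\,e^{-v}$, and always $1-2e^{-v}\le\vartheta\le1$. For large $n$ the integral therefore concentrates at $v\approx n/2$, where $\vartheta^{n-1}\to1$. This proves Eq. (6).

## V. Discussion and Summary

We have extended the power law of Ref. [6] to any number of walkers and determined its amplitude at large $n$ up to a bounded factor. Equations (1) and (8) confirm, for every $n$, the general relation of Ref. [15] between $\delta$ and the survival exponent. The estimates of Sec. IV D also give $\langle H,1\rangle\asymp h^{-3/2}e^{-h^2/4}$. Under the hypotheses of the main result, this fixes the survival amplitude for every $K$:
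$$\lim_{t\to\infty}\Big(\frac{2D_0t}{y^2}\Big)^{p/2}S(t)\asymp p^{-5/6}\,e^{\omega p^{1/3}}\,(ep)^{-p/2}.$$

The numbers $4/\sqrt e$ and 8 have a simple heuristic explanation, based on the moving-front picture of Ref. [2]. The pack fills the region within $h\sqrt t$ of its starting point. The cheapest escape for the Leader is a straight line that touches this front at $t_0=4y^2/h^2$, at a cost $e^{-h^2/8}\approx e^{-p/2}$. It then follows the front, at a cost $(t_0/t)^{p/2}$. The span reaches $L$ when $2h\sqrt t=L$, and the product of the two costs is $(4y/\sqrt eL)^p$.

Sending one pursuer out to $\beta h\sqrt t$ on the far side gains a factor $((1+\beta)/2)^p$ and costs $e^{-2p(\beta^2-1)/\rho}$. This pays for some $\beta>1$ exactly when $\rho>8$. For an immobile Leader the tail is likewise controlled by one atypical pursuer. The large-$n$ argument of Ref. [7] replaces $m$ by its typical value at a given capture time, and so misses this contribution.

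Several questions remain open. We have not identified the bounded factor in Eq. (4), or shown that it converges. For unequal initial distances, monotonicity only places $A(\mathbf y)$ between its values at $\min_iy_i$ and $\max_iy_i$. The limit $m\to\infty$ is taken before $n$ becomes large, and the crossover from Eq. (5) to Eq. (6), in which $\rho$ grows with $n$, is not covered.

## References

1. M. Bramson and D. Griffeath, in *Random Walks, Brownian Motion, and Interacting Particle Systems* (Birkhäuser, 1991), p. 153.
2. P. L. Krapivsky and S. Redner, J. Phys. A **29**, 5347 (1996).
3. D. ben-Avraham, B. M. Johnson, C. A. Monaco, P. L. Krapivsky and S. Redner, J. Phys. A **36**, 1789 (2003).
4. M. Biroli, arXiv:2611.35079.
5. W. V. Li and Q.-M. Shao, Probab. Theory Relat. Fields **122**, 494 (2002), proving a conjecture of H. Kesten.
6. S. N. Majumdar and A. J. Bray, arXiv:1006.5834.
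7. P. L. Krapivsky, S. N. Majumdar and A. Rosso, arXiv:1004.5042.
8. A. Kundu, S. N. Majumdar and G. Schehr, arXiv:1402.3964.
9. D. L. Burkholder, Adv. Math. **26**, 182 (1977); R. D. DeBlassie, Probab. Theory Relat. Fields **74**, 1 (1987); R. Bañuelos and R. G. Smits, ibid. **108**, 299 (1997). For random walks, see D. Denisov and V. Wachtel, arXiv:2212.11526.
10. L. Breiman, Proc. Fifth Berkeley Symp., Vol. 2, Part 2, p. 9 (1967); K. Uchiyama, Z. Wahrsch. Verw. Gebiete **54**, 75 (1980).
11. *NIST Digital Library of Mathematical Functions*, §§12.10(vii) and 12.11(iii).
12. B. Muckenhoupt, Studia Math. **44**, 31 (1972).
13. L. Gross, Amer. J. Math. **97**, 1061 (1975).
14. T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).
15. S. N. Majumdar, A. Rosso and A. Zoia, Phys. Rev. Lett. **104**, 020602 (2010).
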